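# A short proof of Yangjit's lower bound in the Montgomery–Vaughan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Montgomery–Vaughan approach to the weighted Hilbert inequality depends on the best constant $C$ in an auxiliary inequality with a positive kernel. Yangjit proved that $C\ge 0.35047\pi^2$, so the approach cannot give a Hilbert constant below $3.19497$. We give a one-page proof, with no trigonometry and no numerical computation, of the stronger bound $C\ge(4\pi^2+6)/13$. It follows that the approach cannot give Selberg's reported constant $3.2$ either.

## 1. Introduction

Let $(\lambda_k)_{k\in\mathbb Z}$ be a strictly increasing real sequence, and put $\delta_k=\min\{\lambda_k-\lambda_{k-1},\lambda_{k+1}-\lambda_k\}$. Let $C$ be the least constant such that

$$
\sum_{\substack{1\le i,j\le N\\ i\ne j}}\frac{\delta_i^{3/2}\delta_j^{1/2}\,t_it_j}{(\lambda_i-\lambda_j)^2}\le C\sum_{i=1}^N t_i^2 \tag{1}
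$$

for all such sequences, all $N$, and all $t_1,\dots,t_N\ge0$. This is the constant $\overline C(\frac12)$ of [Y]. Its interest comes from the weighted Hilbert inequality

$$
\Bigg|\sum_{\substack{1\le i,j\le N\\ i\ne j}}\frac{z_i\overline{z_j}}{\lambda_i-\lambda_j}\Bigg|\le H\sum_{i=1}^N\frac{|z_i|^2}{\delta_i}\qquad(z_i\in\mathbb C).
$$

The method of Montgomery and Vaughan [MV], as formulated in [Y, Theorem 1.1], bounds the best constant $H$ by

$$
H\le\sqrt{\pi^2/3+2C}. \tag{2}
$$

### Previous results

Montgomery and Vaughan proved that $C\le 17/2$. Preissmann [P] improved this to $C\le\frac{\pi^2}{3}\big(1+\sqrt{6/5}\big)$, which gives the best published upper bound, $H<4.133$. Selberg reported a proof that $H\le3.2$, but no record of it is known (see [M, p. 557]).

In the other direction, Montgomery and Vaaler [MVa, p. 36] noted that $C\ge\pi^2/3$. The best previous lower bound is the main theorem of [Y].

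> **Theorem (Yangjit [Y, Theorem 1.5]).** $C\ge0.35047\pi^2=3.4590\ldots$

Thus (2) cannot give a bound for $H$ below $3.19497$.

Yangjit's proof is the only one I know. It first converts (1) into a periodic inequality with kernel $\csc^2$, using Cesàro summation. It then tests that inequality on a family with several parameters and passes to a limit using an asymptotic formula for a trigonometric sum. Finally, it chooses parameters and evaluates the resulting trigonometric expression numerically.

Rodgers [R] recently proved that $H>\pi$, with an explicit lower bound of about $\pi+1.68\times10^{-8}$. Through (2) this also gives $C>\pi^2/3$, but by a margin below $10^{-7}$, so it does not recover Yangjit's theorem.

### What is new

**Theorem 1.** $\displaystyle C\ge\frac{4\pi^2+6}{13}=3.4983\ldots$

Since $\pi^2<10$, this gives $C>\frac{4.6}{13}\pi^2>0.353\pi^2$. So Theorem 1 contains Yangjit's theorem. The whole proof is in Section 2, and the only outside fact it uses is $\sum k^{-2}=\pi^2/6$.

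**Corollary 2.** The right side of (2) is at least
$$\sqrt{(37\pi^2+36)/39}=3.2072\ldots>3.2 .$$

Rodgers [R, §1] suggests that Selberg may have had (2) in mind, and records as open whether this method can attain Yangjit's value. By Corollary 2, it can attain neither that value nor $3.2$. The corollary concerns the method only, and does not decide whether $H\le 3.2$.

Placing widely spaced points next to a much finer cluster is Yangjit's idea [Y, §§4–5], and it also underlies the example in [R]. In both papers the cluster is an arithmetic progression. The new idea here is to build the cluster from copies of a configuration that nearly minimizes the normalized slack in (1), in the spirit of induction on scales. This configuration never has to be found, because its contribution cancels. A single added point then suffices.

## 2. Proof of Theorem 1

We may assume that $C<\infty$.

A *block* $B$ is a compact interval $I$ together with a nonempty finite set of points $x_i$. Each point has a *mass* $w_i>0$ and a *radius* $d_i>0$, and we require that $(x_i-d_i,x_i+d_i)$ lies in $I$ and contains no other $x_j$. The *length*, *mass* and *slack* of $B$ are

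$$
L=|I|,\qquad M=\sum_i w_i,\qquad
E=C\sum_i\frac{w_i^2}{d_i}-\sum_{i\ne j}\frac{d_i\,w_iw_j}{(x_i-x_j)^2},
$$

where the last sum is over ordered pairs.

Every block has $E\ge0$. Indeed, number the points in increasing order and take them as $\lambda_1,\dots,\lambda_N$. Let $\lambda_0,\lambda_{N+1}$ be the endpoints of $I$, and extend to a strictly increasing sequence in any way. Then $d_i\le\delta_i$, so (1) with $t_i=w_i/\sqrt{d_i}$ gives $E\ge0$.

Define

$$
\kappa=\inf_B\frac{LE}{M^2}\ge0 .
$$

The ratio is unchanged if we translate a block, dilate it together with its radii, or multiply all its masses by a constant. So $\kappa$ is also the infimum of $E$ over blocks with $L=M=1$. Since $(M-L)^2\ge0$, every block satisfies

$$
E\ge\kappa M^2/L\ge\kappa\,(2M-L). \tag{3}
$$

**Step 1: equally spaced points.** Take $I=[0,N+1]$, with $x_i=i$ and $d_i=w_i=1$ for $1\le i\le N$. Then

$$
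\frac{LE}{M^2}=\frac{N+1}{N}\left(C-2\sum_{k=1}^{N-1}\frac{1-k/N}{k^2}\right).
$$

Letting $N\to\infty$ gives

$$
\kappa\le C-\frac{\pi^2}{3}. \tag{4}
$$

**Step 2: one point among many copies.** Fix an integer $n\ge2$, and let $B$ be any block with $L=M=1$. Put a translate of $B$ in each of the $p=2(n^2-n)$ intervals

$$
[k-1,k]\quad\text{and}\quad[-k,1-k]\qquad(n<k\le n^2).
$$

Add the point $0$, with radius $n$ and mass $n/3$. The result is a block $B'$ on $[-n^2,n^2]$, of length $p+2n$ and mass $p+n/3$.

To bound $E(B')$ from above, keep only two kinds of terms in its double sum: those with $x_i,x_j$ in the same copy of $B$, and those with $x_i=0$. Each of the two copies indexed by $k$ has mass $1$ and lies within distance $k$ of $0$. Using (3) for the lower bound, we obtain

$$
\kappa\Big(p-\frac{4n}{3}\Big)\le E(B')\le p\,E(B)+\frac{Cn}{9}-\frac{2n^2}{3}\sum_{n<k\le n^2}\frac1{k^2}.
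$$

With $n$ still fixed, take the infimum over $B$. This replaces $E(B)$ by $\kappa$, and the terms $p\kappa$ cancel. Multiplying by $9/n$ and using $k^{-2}\ge\frac1k-\frac1{k+1}$, we get

$$
C+12\kappa\ge 6n\sum_{n<k\le n^2}\frac1{k^2}\ge6\Big(\frac n{n+1}-\frac n{n^2+1}\Big).
$$

Letting $n\to\infty$ gives $C+12\kappa\ge6$. By (4), therefore,

$$
6\le C+12\Big(C-\frac{\pi^2}{3}\Big)=13C-4\pi^2. \qquad\blacksquare
$$

## 3. A refinement

The choices in Step 2 were made for brevity. Adding four points instead of one gives a better constant. This section is not needed for the results above.

**Proposition 3.** $\displaystyle C\ge\frac{\pi^2}{6}+\frac{35}{18}=3.5893\ldots$ Hence the right side of (2) exceeds $3.235$.

*Proof.* Fix $n\ge 2$, and let $B$ be a block with $L=M=1$. Put a translate of $B$ in each of the $p=2n^2$ intervals

$$
[-k,1-k]\quad\text{and}\quad[5n+k-1,5n+k]\qquad(1\le k\le n^2).
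$$

Add the points $n,2n,3n,4n$, each with radius $n$ and mass $n/2$. The resulting block $B'$ has length $p+5n$ and mass $p+2n$.

Pairs of added points contribute $\frac n4\cdot2\left(3+\frac24+\frac19\right)=\frac{65}{36}n$ to the double sum in $E(B')$. The two copies indexed by $k$ lie within distances $jn+k$ and $(5-j)n+k$, respectively, of the point $jn$. As in Step 2,

$$
\kappa(p-n)\le E(B')\le p\,E(B)+Cn-\frac{65}{36}n-n^2\sum_{j=1}^4\sum_{k=1}^{n^2}\frac1{(jn+k)^2}.
$$

Take the infimum over $B$, cancel $p\kappa$, and divide by $n$. For each $j$,

$$
n\sum_{k=1}^{n^2}\frac1{(jn+k)^2}\ge\frac{n}{jn+1}-\frac{n}{jn+n^2+1}\longrightarrow\frac1j\qquad(n\to\infty).
$$

Hence

$$
C+\kappa\ge\frac{65}{36}+1+\frac12+\frac13+\frac14=\frac{35}{9}.
$$

By (4), $2C\ge\frac{\pi^2}{3}+\frac{35}{9}$. $\blacksquare$

I do not claim that this bound is sharp. The exact values of $C$ and $H$ remain unknown.
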